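\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tu}{\widetilde u}
\newcommand{\tg}{\widetilde g}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\bu}{\overline u}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Saint-Venant and Faber--Krahn inequalities in a convex box:\\ convexity, uniqueness and sharp stability}
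\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Talenti's inequality, the ball optimizes the torsional rigidity and the first Dirichlet eigenvalue among sets of given volume. We study the same problems when the competitors must lie in a planar convex box in which the ball does not fit. We prove that there is always a convex optimal set, and that it is the only one up to translations when the box is piecewise $C^{1,1}$. This answers, in the plane, a convexity question recorded by Henrot. In polygonal boxes we also prove stability with the sharp exponent 2. Symmetrization is replaced by a comparison principle whose model is a general convex set.
\end{abstract}

\section{Introduction}

This paper deals with two consequences of Talenti's inequality, in a situation where symmetrization is not allowed. For a bounded open set $\Om$ and $f\ge0$, let $u_{f,\Om}\in H^1_0(\Om)$ solve $-\Delta u=f$. Talenti's theorem \cite{T76} gives
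\begin{equation}\label{eq:talenti}
\|u_{f,\Om}\|_q\le\|u_{f^\sharp,\Om^\sharp}\|_q,
\end{equation}
where $\sharp$ is the Schwarz symmetrization. We fix $q\in\{1,2\}$ and set
\[
\J(\Om)=\min_{\vp\in H^1_0(\Om)\setminus\{0\}}\frac{\int|\na\vp|^2}{\|\vp\|_q^2},
\qquad\text{so that}\qquad
\frac1{\J(\Om)}=\sup_f\frac{\|u_{f,\Om}\|_q}{\|f\|_{q'}}.
\]
For $q=1$, $1/\J$ is the torsional rigidity. For $q=2$, $\J$ is the first eigenvalue $\lambda_1$. Thus \eqref{eq:talenti} contains the inequalities of Saint-Venant and Faber--Krahn. Their stability is now well understood:
\begin{enumerate}
\item for $\J$, the sharp exponent 2 was obtained in \cite{BDV}, and a computable constant in \cite{GMR};
\item for \eqref{eq:talenti}, after the non-sharp estimates of \cite{ABMP}, Acampora and Lamboley \cite{AL} reached the exponent 2 when $\Om$ is a ball and $f$ is a characteristic function. Together with Mazari-Fouquer \cite{ALM}, they then treated general domains and bounded sources.
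\end{enumerate}
All these results use that the optimal set is a ball. We are interested in
\begin{equation}\label{eq:P}
\min\{\J(\Om)\ :\ \Om\subset D\text{ open},\ |\Om|=m\},
\end{equation}
where the \emph{box} $D\subset\R^2$ is bounded, open and convex, and $0<m<|D|$. \emph{We always assume that $D$ contains no disk of area $m$}, since otherwise the answer is classical.

Existence and regularity for \eqref{eq:P} have been studied at length \cite{BDM,B04,BHP,BL,CS,RTV,STV}, but much less is known about the shape of the solutions. Whether they are convex in a convex box is an open problem of \cite[Section 3.4]{H06}. For the perimeter, the analogous planar question was solved in \cite{SZ}. Our first result is the following.

\begin{thm}\label{thm:main}
Problem \eqref{eq:P} has a convex solution $\Om_*$. If $\pa D$ is piecewise $C^{1,1}$, every solution is a translate of $\Om_*$, up to a negligible set.
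\end{thm}

We call \emph{ground state} a non-negative minimizer in the definition of $\J(\Om)$, and write $\vp_\Om$ for a ground state with $\|\vp_\Om\|_q=1$. The second result is a sharp quantitative inequality around the non-explicit set $\Om_*$.

\begin{thm}\label{thm:stab}
If $D$ is a convex polygon, there is $c=c(D,m,q)>0$ such that every open $\Om\subset D$ with $|\Om|=m$ satisfies
\[
\J(\Om)-\J(\Om_*)\ge c\inf_{z\in\R^2}\Big(|\Om\Delta(\Om_*+z)|+\|\vp_\Om-\vp_{\Om_*+z}\|_2\Big)^2 .
\]
The exponent 2 cannot be lowered.
\end{thm}

This gives an $L^2$ Talenti inequality in a box, stable in both the domain and the source.

\begin{cor}\label{cor:talenti}
Let $q=2$ and let $D,\Om$ be as in Theorem \ref{thm:stab}. If $f\ge0$ and $\|f\|_{L^2(\Om)}=1$, then
\[
\frac1{\lambda_1(\Om_*)}-\|u_{f,\Om}\|_2\ge c\inf_{z\in\R^2}\Big(|\Om\Delta(\Om_*+z)|+\|f-\vp_{\Om_*+z}\|_2\Big)^2 .
\]
\end{cor}

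\begin{proof}[Proof of Corollary \ref{cor:talenti} from Theorems \ref{thm:main} and \ref{thm:stab}]
Let $\lambda_*=\lambda_1(\Om_*)$. We have $\lambda_2(\Om)\ge\lambda_*+c$. Otherwise, by compactness, we would find two orthonormal functions of $H^1_0(D)$ with energy $\lambda_*$, both vanishing outside one set of area $m$. By uniqueness, which we prove for quasi-open sets as well, they would agree up to sign.

With $\beta=\int f\vp_\Om\ge0$, we have $\|u_{f,\Om}\|_2^2\le\beta^2\lambda_1(\Om)^{-2}+(1-\beta^2)\lambda_2(\Om)^{-2}$. So the deficit controls $\min\{1,\lambda_1(\Om)-\lambda_*\}+1-\beta^2$. We conclude with Theorem \ref{thm:stab} and $\|f-\vp_\Om\|_2^2\le2(1-\beta^2)$.
\end{proof}

\begin{rem}
The proofs are specific to the plane, and the constant $c$ is not explicit. We do not prove uniqueness in convex boxes which are not piecewise $C^{1,1}$, nor stability in curved boxes.
\end{rem}

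Both theorems rest on a comparison with a non-radial model. We denote by $h_K$ the support function of $K$. For a function $\psi$ on $\pa\Om$, we denote by $\nu_\sharp\psi$ the image of the measure $\psi\,\mathcal H^1$ under the outer normal $\nu$.

\begin{thm}\label{thm:comp}
Let $\Om\subset\R^2$ be smooth and convex, with positive curvature. Let $g=|\na\vp_\Om|$ on $\pa\Om$, let $0<\La<\min g$, and let $\mu=\nu_\sharp(g^2-\La^2)$. Then $\J(\tOm)\ge\J(\Om)$ for every bounded open set $\tOm$ such that
\[
|\tOm|\le|\Om|\qquad\text{and}\qquad\int h_{\tOm}\,d\mu\le\int h_\Om\,d\mu .
\]
\end{thm}

For $\La=0$ the area plays no role, and this is the Minkowski inequality for $\J$ \cite{BrL,Bo}. The point is that the area constraint allows one to subtract $\La^2$. In the limit where $g=\La$ on part of $\pa\Om$, the measure $\mu$ no longer sees that part, and the competitor is free there.

We compare gradients through a $P$-function in the tradition of \cite{W71}, built on a family of solutions which realizes every 1-jet once, as in \cite{GM,M18}. Comparing a solution with a model having the same boundary measure is also the strategy of the recent proofs of uniqueness for the planar Lane--Emden equation in a fixed convex domain \cite{CLPZZ,BCDT}. In our case the boundary is free, and the competitor is not known to be convex or simply connected. We therefore only obtain a one-sided comparison, which we integrate along a path starting at Schwarz symmetrization.

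\subsection*{Outline of the paper}
Section \ref{sec:tools} collects known facts and the maximum principle for the $P$-function. Section \ref{sec:comp} proves Theorem \ref{thm:comp} through an auxiliary problem without a box. Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:stab} proves Theorem \ref{thm:stab}: we identify the kernel of the second variation, then use an exact expression of the deficit instead of a selection principle.

\section{Tools and first results}\label{sec:tools}

\subsection{Convex sets and their states}
A \emph{state} of $\Om$ is a ground state $u$ such that
\begin{equation}\label{eq:state}
-\Delta u=u^{q-1}\quad\text{in }\Om .
\end{equation}
For $q=1$ it is the torsion function. For $q=2$ it exists when $\lambda_1(\Om)=1$, which is arranged by a dilation. We write $g=|\na u|$ on $\pa\Om$, $\kappa$ for the curvature, $\tau$ for the unit tangent, and $a=2/q\ge1$. Equation \eqref{eq:state} is invariant under
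\[
u\longmapsto u_t=t^a\,u(t^{1-a}\,\cdot),\qquad t>0,
\]
which multiplies gradients by $t$ and lengths by $t^{a-1}$.

Let $\Om$ be convex and bounded. Its length measure is $S_\Om=\nu_\sharp1=h_\Om''+h_\Om$. In the plane, $S_K\ge S_\Om$ means that $\overline K=\overline\Om+L$ with $L$ convex. We use the following facts.
\begin{enumerate}
\item[(a)] The state is Lipschitz and belongs to $H^2(\Om)$. The function $v=\sqrt u$ (if $q=1$) or $v=\log u$ (if $q=2$) has a negative definite Hessian \cite{ML,BrL,CF}.
\item[(b)] $\int_{\pa\Om}g^2\,x\cdot\nu=\frac4q\int_\Om u^q$ and $\int_{\pa\Om}g^2\nu=0$.
\item[(c)] The measure $\nu_\sharp(g^2)/\int|\na u|^2$ depends weakly continuously on $\Om$. For $\zeta\in C(\mathbb S^1)$, the sets $\Om_t=\{x:x\cdot e<h_\Om(e)+t\zeta(e)\ \forall e\}$ satisfy, at $t=0$,
\[
\frac d{dt}|\Om_t|=\int\zeta\,dS_\Om,\qquad\frac d{dt}\log\J(\Om_t)=-\frac{\int\zeta\,d\nu_\sharp(g^2)}{\int|\na u|^2}.
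\]
See \cite{J96} for $q=2$, \cite{CoF} for $q=1$, and Aleksandrov's lemma in \cite[Section 7.5]{S14}.
\end{enumerate}

\begin{lemma}\label{lem:Pi}
Let $\Om$ be convex, with a state $u\in C^1(\overline\Om)$ such that $g\ge\La>0$. Then
\[
\Pi:=|\na u|^2+\tfrac2qu^q-\La^2>0\quad\text{in }\Om .
\]
Where $\pa\Om$ is $C^{2,\alpha}$, we have $\pa_\nu\Pi=-2\kappa g^2$, and $g=\La$ implies $\kappa>0$. On an open segment of $\pa\Om$, $g$ is analytic, log-concave and not constant.
\end{lemma}

\begin{proof}
We have $\na\Pi=-2\operatorname{cof}(D^2u)\na u$, that is,
\begin{equation}\label{eq:Pi}
\tfrac12(-\pa_2\Pi,\pa_1\Pi)=\pa_2u\,\na\pa_1u-\pa_1u\,\na\pa_2u .
\end{equation}
Hence $\na\Pi/|\na u|^2$ is locally a rotated gradient, and is divergence free where $\na u\ne0$. By (a), $u$ has a single critical point, at which $D^2\Pi=-2\det(D^2u)I<0$. So $\Pi$ has no interior minimum. The formula for $\pa_\nu\Pi$ follows from $u_{\tau\tau}=-\kappa g$, and Hopf's lemma gives $\kappa>0$ where $g=\La$.

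On a segment, $g$ is analytic by reflection and log-concave by (a). If it were constant, $u$ would depend on one variable only, which is impossible. The log-concavity only uses (a) and the continuity of $\na u$.
\end{proof}

\subsection{Regularity of optimal sets}
\begin{thm}\label{thm:reg}
Let $K\subset\R^2$ be bounded, open and convex. Let a quasi-open set $\Om\subset K$, with $|\Om|<|K|$, minimize $\J$ among subsets of $K$ of no larger area, and let $u$ be its ground state. Then $\Om=\{u>0\}$ is open, $\pa\Om\cap K$ is analytic, and $|\na u|$ is a positive constant on it. If $K$ is $C^{1,1}$, then $\Om$ is $C^{1,\alpha}$ and $u\in C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$.
\end{thm}

The interior statement is proved in \cite{B04,BHP,BL}, with \cite{KN} for analyticity. For the statement up to $\pa K$, see \cite{CS,RTV}, and \cite{STV} for planar almost-minimizers of the one-phase functional, which covers both values of $q$.

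\subsection{A maximum principle for gradients}
Let $\Om$ be convex, with a state $u\in C^1(\overline\Om)$ such that $g>0$. By (a), $\na v:\Om\to\R^2$ is an analytic diffeomorphism. So each $(s,p)\in(0,\infty)\times\R^2$ can be written in exactly one way as
\[
(s,p)=\big(t^au(y),\,t\na u(y)\big),\qquad t>0,\ y\in\Om,
\]
and we set $N(s,p)=t$. When $s\to0$ and $p\to-re$, with $r>0$ and $|e|=1$, the point $y$ approaches the points of $\pa\Om$ with normal $e$.

Suppose that $\pa\Om$ is $C^{2,\alpha}$ with $\kappa>0$ near such a point $y$. The Jacobian of $(t,y)\mapsto(s,p)$ at $(1,y)$ is $\kappa g^3>0$. So $N$ extends as a $C^1$ function up to $(0,-re)$, with value $r/g(y)$.

\begin{lemma}\label{lem:max}
Let $\tu>0$ solve \eqref{eq:state} in an open set $\tOm$, and let $\rho=N(\tu,\na\tu)$.
\begin{enumerate}
\item[(i)] $\rho$ is constant near each of its local maximum points in $\tOm$.
\item[(ii)] Let $\tu$ vanish on a $C^{2,\alpha}$ arc of $\pa\tOm$ through $x$, with $\na\tu(x)\neq0$. Assume that $\pa\Om$ is $C^{2,\alpha}$ with $\kappa>0$ near the point $y$ having the same normal. If $\rho$ has a local maximum at $x$, then $\rho(x)^{a-1}\,\tk(x)\le\kappa(y)$.
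\end{enumerate}
\end{lemma}

\begin{proof}
After scaling and translating $\tu$, we may assume in both cases that the maximum point is $0$, that $\rho(0)=1$, and that $\tu$ and $u$ have the same 1-jet at $0$. Let $w=\tu-u$. Along $(u,\na u)$ we have $N=1$ and
\begin{equation}\label{eq:N}
a\,uN_s+\na u\cdot N_p=1,\qquad N_s\na u+D^2u\,N_p=0 .
\end{equation}

(i) We have $-\Delta w=(q-1)w$. If $w\not\equiv0$ near $0$, its leading term is a harmonic polynomial $w_k$ of degree $k\ge2$. By Taylor's formula, with coefficients evaluated along $(u,\na u)$,
\[
\rho-1=N_sw+N_p\cdot\na w+\tfrac12N_{pp}[\na w,\na w]+O(|x|^{k+1}).
\]
If $\na u(0)\ne0$, then $N_p(0)\ne0$ by \eqref{eq:N}. The leading term of $\rho-1$ is then $N_p(0)\cdot\na w_k$. In the plane this is a non-zero harmonic polynomial of degree $k-1$, so it takes positive values.

If $\na u(0)=0$, then \eqref{eq:N} gives $b:=N_s(0)>0$, $N_p=-bx+O(|x|^2)$ and $N_{pp}(0)=-b\,D^2u(0)^{-1}>0$. Thus $\rho-1\ge-b(k-1)w_k+O(|x|^{k+1})$, which is positive at points arbitrarily close to $0$.

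Both cases contradict maximality. So $w\equiv0$ and $\rho\equiv1$ near $0$.

(ii) At $0$ we have $\na\rho=M\xi$, where $M=D^2w$ is symmetric and trace-free, and $\xi=N_p$ satisfies $\xi\cdot\nu=-1/g$. Since $\pa_\tau\rho=0$, a direct computation gives $\pa_\nu\rho=g|\xi|^2M_{\tau\tau}$. Therefore $0\le M_{\tau\tau}=g(\kappa-\tk)$.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

\subsection{Step 1: a problem without a box}
Fix $\La>0$ and a finite measure $\mu\ne0$ on $\mathbb S^1$ with $\int e\,d\mu=0$. For a compactly supported $0\le\vp\in H^1(\R^2)$, let $K_\vp$ be the convex hull of its support and $h_\vp=h_{K_\vp}$. We set
\[
A=\int|\na\vp|^2,\quad B=\frac2q\int\vp^q,\quad V=|\{\vp>0\}|,\quad W=\int h_\vp\,d\mu,\quad E=B-\La^2V .
\]
On the class $\{E>0\}$ we consider
\begin{equation}\label{eq:Phi}
\Phi=A+\frac{W^2}{4E}=\Ll+W+\frac{(W-2E)^2}{4E},\qquad\text{where }\Ll=A-E .
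\end{equation}
This functional is invariant under translations and dilations. After a dilation any $\vp$ is \emph{normalized}, which means that $W=2E$. At a normalized function, $\Phi$ and $\Ll+W$ have the same first variation. We denote by $\Phi^c$ the functional obtained by replacing $V$ with $|K_\vp|$.

If $\mu$ has a density bounded from below, both $\Phi$ and $\Phi^c$ have minimizers. Indeed, dilating so that $W=1$ bounds the diameter of the support. Along a minimizing sequence, $A$ is then bounded from above and $E$ from below, and the direct method applies.

\begin{lemma}\label{lem:EL}
Let $\vp$ be a normalized minimizer of $\Phi$ and $\tOm=\{\vp>0\}$. Assume one of the following:
\begin{enumerate}
\item[(H1)] $\mu$ has a density bounded from below;
\item[(H2)] $\tOm$ lies in a piecewise $C^{1,1}$ convex box $D$ with $h_D=h_\vp$ on $\supp\mu$.
\end{enumerate}
Then $\tOm$ is $C^{1,\alpha}$, $\vp\in C^{1,\alpha}(\overline{\tOm})$ is a state of $\tOm$, and $\tg=|\na\vp|$ satisfies
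\begin{equation}\label{eq:EL}
\tg\ge\La\ \text{ on }\pa\tOm,\qquad\nu_\sharp(\tg^2-\La^2)=\mu .
\end{equation}
Near a boundary point $x$ such that $x\cdot e<h_\vp(e)$ for all $e\in\supp\mu$, the boundary is analytic and $\tg=\La$. Under \emph{(H2)}, $\overline{\tOm}$ contains no corner of $D$.
\end{lemma}

\begin{proof}
The function $\vp$ is a ground state of $\tOm$. Multiplying it by constants shows that it is a state. Moreover, $\tOm$ minimizes $\J$ among sets of no larger area in every convex box $K\supset\tOm$ with $h_K=h_\vp$ on $\supp\mu$.

Let $F(e)=\{x\in\supp\vp:x\cdot e=h_\vp(e)\}$. For a smooth field $X$, minimality gives
\begin{equation}\label{eq:var}
\frac d{dt}\Big|_{t=0}\Ll\big(\vp\circ(\mathrm{Id}+tX)^{-1}\big)+\int\max_{x\in F(e)}X(x)\cdot e\;d\mu(e)\ge0 .
\end{equation}
We place the origin inside $K_\vp$. The function $\vp$ is bounded and $-\Delta\vp\le C$ in $\R^2$, so $\vp\le C\dist(\cdot,\pa K_\vp)$. Caccioppoli's inequality gives $\int_{B_r(x_0)}|\na\vp|^2\le Cr^2$ for $x_0\in\pa K_\vp$.

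Under (H1), take $X=-\eta x$, with $\eta$ a cut-off between $B_r(x_0)$ and $B_{2r}(x_0)$. Then \eqref{eq:var} gives $\mu(\{e:F(e)\subset B_r(x_0)\})\le Cr$. So the normal to $K_\vp$ is Lipschitz, and $K_\vp$ is $C^{1,1}$.

Under (H2), a barrier in a convex wedge gives $\sup_{B_r}\vp=o(r)$ at a corner of $D$. The non-degeneracy lemma of \cite{AC} only uses competitors below $\vp$, which do not increase $W$. It shows that $\vp$ vanishes near the corner. We can thus round off the corners of $D$.

In both cases Theorem \ref{thm:reg} gives the stated regularity (if $\tOm$ fills the $C^{1,1}$ box, it follows from Schauder theory). The derivative in \eqref{eq:var} is now $-\int_{\pa\tOm}(\tg^2-\La^2)X\cdot\nu$. Near a point $x$ as in the statement, the box can be enlarged without changing $W$. So the boundary is analytic there, and \eqref{eq:var} gives $\tg=\La$.

Finally, take $X=-\eta x$ with $\eta\ge0$. This gives $\tg\ge\La$. Letting $\eta$ decrease to the indicator function of $\bigcup_{e\in I}F(e)$, with $I$ compact, gives $h_\vp\,\nu_\sharp(\tg^2-\La^2)\ge h_\vp\,\mu$. These two measures have the same mass, as one sees with $X=\pm x$.
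\end{proof}

\subsection{Step 2: comparison with convex solutions}
In the rest of this section, \emph{$\mu$ has a positive Lipschitz density}, also denoted by $\mu$. A \emph{convex solution} is a convex set with a state $u$ such that $\nu_\sharp(g^2-\La^2)=\mu$. By (b), such a state is normalized. By (c), a normalized minimizer of $\Phi^c$ is the state of a convex solution; here we use that $h_{\Om_t}\le h_\Om+t\zeta$.

\begin{lemma}\label{lem:smooth}
A convex solution is $C^{2,\alpha}$, and $\kappa=(g^2-\La^2)/\mu(\nu)>0$.
\end{lemma}

\begin{proof}
Since $S_\Om\ge\mu/\|g\|_\infty^2$, the set is $C^{1,1}$ and $g\in C^\alpha$. Consider a point which is not interior to a segment of $\pa\Om$. It is approached by arcs of the form $\nu^{-1}(I)$, on which $\int(g^2-\La^2)=\mu(I)>0$. So $g\ge\La$ at this point. By log-concavity, $g\ge\La$ on segments too.

As $\mu$ has no atoms, $g$ would equal $\La$ on a maximal segment, which Lemma \ref{lem:Pi} excludes. Thus $\nu$ is a homeomorphism, and the identity of measures reads $\kappa=(g^2-\La^2)/\mu(\nu)\in C^\alpha$. If $g=\La$ at some point, then $\kappa=0$ there, against Lemma \ref{lem:Pi}.
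\end{proof}

\begin{prop}\label{prop:hull}
Let $\Om$ be a convex solution. Let $\tu$ be either the state of a convex solution or a normalized minimizer of $\Phi$. Then $S_{K_{\tu}}\ge S_\Om$. In particular $W(\tu)\ge W(u)$, and the convex solution is unique up to translations.
\end{prop}

\begin{proof}
Let $\tOm=\{\tu>0\}$. The function $\rho=N(\tu,\na\tu)$ is continuous on $\overline{\tOm}$, and equals $\tg(x)/g(y)$ on $\pa\tOm$, where $y\in\pa\Om$ has the same normal as $x$. By Lemma \ref{lem:max}(i), it attains its maximum at a boundary point $x$.

Suppose that $\rho(x)>1$. Then $\tg>\La$ near $x$, so $\pa\tOm$ coincides with $\pa K_{\tu}$ near $x$. By \eqref{eq:EL}, this arc contains no segment and has curvature $(\tg^2-\La^2)/\mu(\nu)\in C^\alpha$. Hence
\[
\tk(x)=\frac{\rho(x)^2g(y)^2-\La^2}{\mu(\nu)}>\kappa(y).
\]
Since $a\ge1$, this contradicts Lemma \ref{lem:max}(ii).

So $\rho\le1$. Viewing $g$ as a function of the normal, we obtain
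\[
(g^2-\La^2)S_\Om=\mu=\nu_\sharp(\tg^2-\La^2)\le(g^2-\La^2)S_{K_{\tu}} .\qedhere
\]
\end{proof}

\subsection{Step 3: integration from the disk}
\begin{prop}\label{prop:global}
The state of a convex solution minimizes $\Phi$.
\end{prop}

\begin{proof}
By uniqueness, it minimizes $\Phi^c$. So it is enough to prove that $\min\Phi=\min\Phi^c$.

For $t>0$, let $\gamma(t)$ and $\gamma^c(t)$ be these two minima for the measure $\sqrt t\,\mu$. Both are infima of expressions $A+tW^2/(4E)$, with $W$ computed for $\mu$. So they are concave in $t$. At a point of differentiability, the derivative is the value of $W^2/(4E)$ at any minimizer. For a minimizer normalized with respect to $\sqrt t\,\mu$, this value is $W/(2\sqrt t)$. Proposition \ref{prop:hull}, applied to $\sqrt t\,\mu$, therefore gives
\[
\gamma'\ge(\gamma^c)'\quad\text{a.e.}
\]
As $t\to0$, each of the two functions tends to the infimum of $A$ over its admissible class. These infima agree: Schwarz symmetrization preserves $B$ and $V$, does not increase $A$, and produces a convex support. Hence $\gamma(1)\ge\gamma^c(1)$. The opposite inequality is clear.
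\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
After scaling, $\Om$ is a convex solution with state $u$. Let $\vp$ be a ground state of $\tOm$ with $B(\vp)=B(u)$. Then $E(\vp)\ge E(u)$ and $0\le W(\vp)\le W(u)$. So $\Phi(\vp)\ge\Phi(u)$ gives $A(\vp)\ge A(u)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Existence of a convex solution to \eqref{eq:P}}
\begin{prop}\label{prop:exist}
After a dilation of $D$, there are $\La>0$, $\mu\neq0$ with $\int e\,d\mu=0$, and a convex set $\Om_*\subset D$ of area $m$, such that a state $u$ of $\Om_*$ is a normalized minimizer of $\Phi$, and $h_{\Om_*}=h_D$ on $\supp\mu$.
\end{prop}

\begin{proof}
For $\eps>0$, let $\Om_\eps$ minimize
\[
\log\J(\Om)+\eps\int_{\mathbb S^1}e^{(h_\Om-h_D)/\eps}
\]
among convex sets of area $m$. The minimal values are bounded. So, along a subsequence, $\Om_\eps$ converges to a convex set $\Om_*\subset D$ of area $m$.

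Take the ground state of $\Om_\eps$ with $A=1$. Applying (c), and rescaling the perturbed sets to area $m$, we find $\beta_\eps\in\R$ such that
\[
\nu_\sharp(g_\eps^2)=\mu_\eps+\beta_\eps S_{\Om_\eps},\qquad\mu_\eps=e^{(h_{\Om_\eps}-h_D)/\eps}.
\]
The density $\mu_\eps$ is positive and Lipschitz. It tends to zero locally uniformly on $\{h_{\Om_*}<h_D\}$.

If $\liminf\beta_\eps\le0$, then by (c) the measure $\nu_\sharp(g^2)$ of $\Om_*$ is carried by $\{h_{\Om_*}=h_D\}$. Since $g>0$ a.e., so is $S_{\Om_*}$. This forces $\Om_*=D$, a contradiction. Hence, along a subsequence, $\beta_\eps$ has a positive limit and $\mu_\eps$ has a weak limit, carried by $\{h_{\Om_*}=h_D\}$.

After a dilation and a change of amplitude, both with converging factors, $\Om_\eps$ is a convex solution. Passing to the limit in Proposition \ref{prop:global}, we obtain $W(u)=2E(u)$ and
\[
\Phi(\vp)\ge A(u)+\tfrac12W(u)\quad\text{whenever }E(\vp)>0 .
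\]
If $\mu=0$, this implies that $\J(\Om_*)$ is at most the value of $\J$ on the disk of area $m$. Then $\Om_*$ is such a disk, which we have excluded.
\end{proof}

Let now $0\le\vp\in H^1_0(D)$ satisfy $B(\vp)=B(u)$ and $V(\vp)\le m$. Since $W(\vp)\le W(u)$,
\begin{equation}\label{eq:opt}
A(\vp)-A(u)\ge\frac{W(u)^2}{4E(u)}-\frac{W(\vp)^2}{4E(\vp)}\ge c\,\big(m-V(\vp)\big).
\end{equation}
So $\Om_*$ solves \eqref{eq:P}. Moreover, if $A(\vp)=A(u)$, then $V(\vp)=m$, $h_\vp=h_D$ on $\supp\mu$, and $\vp$ is a normalized minimizer of $\Phi$.

\subsection{Uniqueness}
Let $D$ be piecewise $C^{1,1}$. Let $\tu$ be a function giving $A(\tu)=A(u)$ as above, and $\tOm=\{\tu>0\}$. Lemma \ref{lem:EL} applies to $u$ and to $\tu$. After rounding the corners, we may assume that $D$ is $C^{1,1}$. We call \emph{face} a maximal non-trivial segment of $\pa D$.

\medskip\noindent\textbf{Step 1: boundary values.}
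Give $g$ and $\tg$ the value $\La$ at the points of $\pa D$ where they are not defined. Both are then continuous on $\pa D$. By \eqref{eq:EL}, $g^2$ and $\tg^2$ have the same integral over every arc $\nu^{-1}(I)\subset\pa D$. Therefore
\begin{equation}\label{eq:faces}
\tg=g\ \text{ on $\pa D$ outside the open faces},\qquad\int_F\tg^2=\int_Fg^2\ \text{ for each face }F .
\end{equation}

\medskip\noindent\textbf{Step 2: a first gradient bound.}
Let $N$ be associated with $\Om_*$, and $\rho=N(\tu,\na\tu)$. Put $\overline g(e)=\max\{g(y):y\in\pa\Om_*,\ \nu(y)=e\}$. We claim that
\begin{equation}\label{eq:rhostar}
\rho\le\rho_*:=\max\Big\{1,\ \sup_{\pa\tOm}\frac{\tg}{\overline g(\nu)}\Big\}.
\end{equation}
The sets $\Om^\delta=\{u>\delta\}$ are smooth with positive curvature, and uniformly $C^{1,\alpha}$. Let $z\in\pa\Om_*$ and $e=\nu(z)$. Let $y\in\pa\Om^\delta$ have normal $e$, and let $d=(z-y)\cdot e$. Then $u(z-de)\le\delta$, so that, uniformly as $\delta\to0$,
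\[
(g(z)+o(1))\,d=u(z-de)\le u(y)\le(|\na u(y)|+o(1))\,d .
\]
Thus $|\na u(y)|\ge\overline g(e)-o(1)$.

Consider the states of $\Om^\delta$, after a dilation of ratio tending to 1 if $q=2$. By Schauder estimates they converge to $u$ in $C^1$ up to the boundary, for a suitable amplitude. Their functions $N_\delta$ are continuous up to $s=0$, and converge to $N$ on $\{s>0\}$. By Lemma \ref{lem:max}(i), $N_\delta(\tu,\na\tu)\le\rho_*+o(1)$. This proves \eqref{eq:rhostar}.

\medskip\noindent\textbf{Step 3: $\rho_*=1$.}
Suppose that $\rho_*>1$. By \eqref{eq:faces}, the quotient in \eqref{eq:rhostar} is at most 1 outside the open faces, and at most $1+o(1)$ on short faces. So there is a face $F$ with $\max_F\tg=\rho_*\max_Fg$.

By \eqref{eq:faces} again, $S=F\cap\pa\Om_*$ is a non-trivial segment. Let $U=u_{\rho_*}$, let $S'$ be the corresponding segment of the boundary of $\{U>0\}$, and let $G=|\na U|$ on $S'$. By Lemma \ref{lem:Pi}, $G'>0$ before the maximum point of $G$ and $G'<0$ after it. Near $F$ and near $S'$ we use coordinates $(s,d)$, where $s$ is tangential and $d$ is the depth. We claim that, for interior points $s\in F$ and $\sigma\in S'$,
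\begin{equation}\label{eq:slope}
\tg(s)=G(\sigma)\ \text{ and }\ G'(\sigma)>0\quad\Longrightarrow\quad\tg'(s)\le G'(\sigma).
\end{equation}

Assume on the contrary that $\tg'(s)>G'(\sigma)$. Since $\tg(s)>\La$, the function $\tu$ is smooth near $(s,0)$. Let $\widetilde v$ and $\widehat v$ be the square roots (if $q=1$) or the logarithms (if $q=2$) of $\tu$ and $U$. Let $x_k=(s,d_k)$ with $d_k\to0$, and define $y_k$ by $\na\widehat v(y_k)=\na\widetilde v(x_k)$. Along a subsequence, $y_k\to\sigma_0\in S'$. By \eqref{eq:rhostar}, $G(\sigma_0)\ge\tg(s)=G(\sigma)$, so $\sigma_0\ge\sigma$.

Choose $y_k'=(\sigma,d_k')$ with $\pa_d\widehat v(y_k')=\pa_d\widehat v(y_k)$. Since $\tu\sim\tg\,d$ and $U\sim G\,d$, we have $d_k'/d_k\to1$ and
\begin{equation}\label{eq:ratio}
\frac{\pa_s\widehat v(y_k)}{\pa_s\widehat v(y_k')}=\frac{\pa_s\widetilde v(x_k)}{\pa_s\widehat v(y_k')}\longrightarrow\frac{\tg'(s)}{G'(\sigma)}>1 .
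\end{equation}
As $\widehat v$ is concave, the tangential coordinate of $y_k$ is at most $\sigma$ for large $k$. Hence $\sigma_0=\sigma$. But $U$ is smooth near $\sigma$, so the first quotient in \eqref{eq:ratio} then tends to 1. This contradiction proves \eqref{eq:slope}. The symmetric statement holds where $G'<0$.

At each endpoint of $F$ we have $\tg=g$, and this value is less than the value of $G$ at the corresponding endpoint of $S'$. Also $\max_F\tg=\max_{S'}G$. So, on each side of its maximum, $\tg$ runs through all the values that $G$ takes on that side, and by \eqref{eq:slope} it does so no faster. The area formula gives
\[
\int_F(\tg^2-\La^2)\ge\int_{S'}(G^2-\La^2)=\rho_*^{a-1}\int_S(\rho_*^2g^2-\La^2)>\int_F(g^2-\La^2),
\]
which contradicts \eqref{eq:faces}.

\medskip\noindent\textbf{Step 4: conclusion.}
We now know that $\rho\le1$. Let $I$ be a component of $\mathbb S^1\setminus\supp\mu$ and $e\in I$. Let $x\in\pa\tOm$ and $y\in\pa\Om_*$ maximize the coordinate in the direction $e$. Both boundaries are $C^1$, so the last part of Lemma \ref{lem:EL} applies at $x$ and $y$. The boundaries are analytic there, and $\tg(x)=g(y)=\La$. By Lemma \ref{lem:Pi}, $\kappa(y)>0$.

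Thus $\rho(x)=1$, and Lemma \ref{lem:max}(ii) gives $\tk(x)\le\kappa(y)$. The radius of curvature of $K_{\tu}$ in the direction $e$ is therefore at least $1/\kappa(y)$, whenever it exists. In other words, $\zeta=h_{\tu}-h_{\Om_*}$ satisfies
\[
\zeta''+\zeta\ge0\ \text{ in }I,\qquad\zeta=0\ \text{ on }\supp\mu .
\]
Since $\int e\,d\mu=0$, the length of $I$ is at most $\pi$.

If all such lengths are less than $\pi$, the maximum principle gives $\zeta\le0$. Then $\tOm\subset\Om_*$, and the two sets are equal because they have the same area.

If $I$ has length $\pi$, testing with a sine gives $\zeta''+\zeta=0$ in $I$. After a translation, $\pa\tOm$ and $\pa\Om_*$ then share an analytic arc, on which $\tu$ and $u$ have the same Cauchy data. By unique continuation, $\Om_*$ is a component of $\tOm$, and we conclude again by equality of the areas.\qed

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

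Let $D$ be a polygon. Then $\mu=\sum_j\mu_j\delta_{\nu_j}$ with $\mu_j>0$, where the $\nu_j$ are normals of $D$. By Lemmas \ref{lem:Pi} and \ref{lem:EL}, $\pa\Om_*$ consists of:
\begin{itemize}
\item closed segments $S_j$ with normal $\nu_j$, with $g>\La$ inside and $g=\La$ at the endpoints;
\item a union $\Gamma$ of open analytic arcs, on which $g=\La$ and $\kappa>0$.
\end{itemize}
We speak of the \emph{strip case} when there are only two segments, which are then parallel.

\subsection{Step 1: the kernel of the second variation}
Let $\W$ be the space of $\psi\in H^1(\Om_*)$ such that $\int_\Gamma\kappa\psi^2<\infty$ and $\psi/g$ is constant on each $S_j$. On $\W$ we define
\begin{gather*}
Q(\psi)=\int_{\Om_*}\big(|\na\psi|^2-(q-1)\psi^2\big)+\int_{\pa\Om_*}\Big(\kappa-\frac{2-q}g\Big)\psi^2,\\
\ell(\psi)=\int_{\pa\Om_*}\frac{g^2+\La^2}g\,\psi-4\int_{\Om_*}u^{q-1}\psi .
\end{gather*}

\begin{prop}\label{prop:kernel}
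If $\psi\in\W$ satisfies $\ell(\psi)=0$ and $Q(\psi)\le0$, then $\psi=e\cdot\na u$ for some $e\in\R^2$.
\end{prop}

\begin{proof}
\emph{Second variation.} Let $X$ be a smooth field which is constant near each $S_j$. Let $\psi=-X\cdot\na u$ and $\vp_t=u\circ(\mathrm{Id}+tX)^{-1}$. For small $t$, $W(\vp_t)$ is affine in $t$. The derivative of $W-2E$ at $t=0$ is $\ell(\psi)$. By a change of variables, the coefficient of $t^2$ in $\Ll(\vp_t)$ is the right-hand side of
\begin{equation}\label{eq:Q}
Q(\psi)=\int_{\Om_*}\big(|DX^T\na u|^2-\Pi\det DX\big).
\end{equation}
To prove \eqref{eq:Q}, we use \eqref{eq:Pi} to write
\[
|\na\psi|^2=|DX^T\na u|^2-\sum_i\na\pa_iu\cdot\na(X_i\psi)+\tfrac12(X_1\na X_2-X_2\na X_1)\cdot(-\pa_2\Pi,\pa_1\Pi),
\]
and integrate by parts. The last term gives $-\int\Pi\det DX$, because $\Pi=0$ on $\Gamma$ and $DX=0$ near $S_j$.

For the middle term we use $-\Delta\pa_iu=(q-1)\pa_iu$, and $D^2u\,\nu=(\kappa g-2+q)\nu-g'\tau$ on the boundary. This produces the terms of $Q$ and the remainder $\int gg'(X\cdot\nu)(X\cdot\tau)$. The remainder vanishes on $\Gamma$. It also vanishes on each $S_j$, where $X$ is constant and $g=\La$ at both ends. The endpoints of the $S_j$ are removed by logarithmic cut-offs, since $\na u$ is bounded and belongs to $H^1$.

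Points have zero capacity, so such functions $\psi$ are dense in $\W$. By \eqref{eq:Phi} and minimality,
\begin{equation}\label{eq:second}
Q(\psi)+\frac{\ell(\psi)^2}{4E(u)}\ge0\qquad\text{for all }\psi\in\W .
\end{equation}
Consequently, a function with $\ell(\psi)=0$ and $Q(\psi)\le0$ belongs to $\mathcal N=\{\psi:Q(\psi,\cdot)=0\}$. By \eqref{eq:Q}, $\pa_1u$ and $\pa_2u$ belong to $\mathcal N$. It remains to show that $\dim\mathcal N\le2$.

\emph{Nodal domains.} We follow the classical argument of \cite{C76}. The elements of $\mathcal N$ solve $-\Delta\zeta=(q-1)\zeta$ with an analytic Robin condition on $\Gamma$, so they are analytic up to $\Gamma$. If $\dim\mathcal N\ge3$, some $\zeta\in\mathcal N\setminus\{0\}$ satisfies $\zeta=\pa_\tau\zeta=0$ at a given point $x_1\in\Gamma$. The Robin condition gives $\na\zeta(x_1)=0$.

The leading term of $\zeta$ at $x_1$ is thus a multiple of $r^k\cos k\theta$ with $k\ge2$, where $\theta$ is measured from the tangent. So $\Om_*$ contains three consecutive sectors at $x_1$ on which $\zeta$ has, say, the signs $+,-,+$.

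Suppose that the two positive sectors lie in the same nodal domain. Then a loop through $x_1$ encloses a negative nodal domain, on whose boundary $\zeta$ vanishes. Its first eigenvalue is $q-1$. This is impossible, since $\lambda_1(\Om_*)\ge q-1$ and the inclusion is strict.

So they lie in distinct nodal domains $G_1$ and $G_2$. On each $S_j$, $\zeta$ either vanishes or has a strict sign. Hence $\zeta\chi_{G_i}\in\W$, and $Q$ vanishes on the span of these two functions. A non-trivial combination has $\ell=0$, and so belongs to $\mathcal N$ by \eqref{eq:second}. But it vanishes on the negative sector, which contradicts analyticity.
\end{proof}

\subsection{Step 2: an expression of the deficit}
Suppose that the inequality of Theorem \ref{thm:stab} fails. Then there are sets $\Om_k$, with ground states $\vp_k$ satisfying $B(\vp_k)=B(u)$, such that
\[
\delta_k:=A(\vp_k)-A(u)=o(d_k^2),
\]
where $d_k>0$ is the infimum in the theorem (without the square). By \eqref{eq:opt}, we may replace $\Om_k$ by $\{\vp_k>0\}$, which changes its area by $O(\delta_k)$.

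By compactness and uniqueness, we may assume that $\vp_k\to u$ in $H^1$ and $|\Om_k\Delta\Om_*|\to0$. In the strip case this requires a translation along the direction $e$ of the strip. We choose the one which minimizes $\|\vp_k-u\|_2$, so that
\begin{equation}\label{eq:orth}
\int(\vp_k-u)\,e\cdot\na u=0 .
\end{equation}
In all cases, $\vp_k$ vanishes beyond the lines containing the $S_j$. Since $-\Delta\vp_k\le C$, the mean value inequality gives $M_k:=\sup_{\Om_*^c}\vp_k\to0$.

Let $d=\dist(\cdot,\Om_*)$. Let $\bu=u$ in $\Om_*$ and $\bu=-\La d$ outside. We set
\[
w_k=\vp_k-\bu,\qquad Z_k=\Om_*\setminus\Om_k,\qquad\eps_k^2=\int_{\Om_k}|\na w_k|^2+\int_{\Om_*}w_k^2\longrightarrow0 .
\]
We expand the squares and integrate by parts, inside and outside $\Om_*$. The boundary terms add up to $2\int_{\pa\Om_*}(\La-g)\vp_k=0$. We obtain
\begin{equation}\label{eq:id}
\begin{split}
\delta_k\ge\Ll(\vp_k)-\Ll(u)={}&\int_{\Om_k}|\na w_k|^2-(q-1)\int_{\Om_*}w_k^2\\
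&+\int_{Z_k}\Pi+2\La\int_{\Om_*^c}\vp_k\,\Delta d-\frac2q\Big(\int_{Z_k}u^q+\int_{\Om_*^c}\vp_k^q\Big).
\end{split}
\end{equation}
Here $\Pi\ge0$ by Lemma \ref{lem:Pi}, and $\Delta d\ge0$ by convexity.

\subsection{Step 3: compactness}
We use polar coordinates centered in $\Om_*$, and write $\pa\Om_*=\{r=r_0(\theta)\}$ and $\Om_\eta=\{r<r_0-\eta\}$. For some $\eta_0,c_0>0$, we have $\pa_r\bu\le-c_0$ outside $\Om_{\eta_0}$.

\medskip\noindent\textbf{Interior.}
Let $b=\inf_{\Om_\eta}u>0$. The function $\max\{w_k,-b\}$ equals $-b$ on $Z_k\cap\Om_\eta$, and its $H^1(\Om_\eta)$ norm is at most $\eps_k$. Sobolev's inequality gives $|Z_k\cap\Om_\eta|\le C_\eta\eps_k^4$. So, along a subsequence, $w_k/\eps_k\rightharpoonup w$ in $H^1_{\rm loc}(\Om_*)$, and
\[
\int_{\Om_*}|\na w|^2\le\liminf_k\eps_k^{-2}\int_{\Om_k}|\na w_k|^2 .
\]
On $Z_k\setminus\Om_{\eta_0}$, $|w_k|=u$ decreases with $r$. Integrating along rays from $\pa\Om_{\eta_0}$ therefore gives $\int_{\Om_*\setminus\Om_\eta}w_k^2\le C\eta\,\eps_k^2$. Hence $w_k/\eps_k\to w$ in $L^2(\Om_*)$.

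Choose $\eta_k\to0$ so slowly that $|Z_k\cap\Om_{\eta_k}|=o(\eps_k^2)$ and that $w_k(r_0-\eta_k,\cdot)/\eps_k$ converges in $L^2(d\theta)$ to the trace of $w$.

\medskip\noindent\textbf{Boundary layer.}
On almost every ray we consider the half-line $r\ge r_0-\eta_k$. Let $r_1$ be the first zero of $\vp_k$ on it, and set
\[
t_k=w_k(\min\{r_0,r_1\}),\qquad e_k=\int_{\{\vp_k>0\}}|\pa_rw_k|^2\,dr .
\]
Then $\int e_k\,d\theta\le C\eps_k^2$ and $|t_k-w_k(r_0-\eta_k)|\le\sqrt{\eta_ke_k}$. So $t_k/\eps_k\to w$ in $L^2(d\theta)$. Moreover $-C\eta_k\le t_k\le M_k$, and $t_k\le0$ on the rays through the $S_j$.

On an interval of positivity of $\vp_k$ beyond $r_1$, the function $w_k$ increases by at least $c_0$ times the length. By the Cauchy--Schwarz inequality, these intervals have total length at most $Ce_k$, and $\vp_k\le Ce_k$ on them.

If $r_1\le r_0$, then $\bu+t_k$ vanishes exactly at $r_1$. If $r_1>r_0$, then $|w_k-t_k|\le\sqrt{e_k(r_1-r_0)}$ on $[r_0,r_1]$, and evaluating at $r_1$ gives $r_1-r_0\le C(t_k+e_k)$. In both cases, with $\omega_k=C\big(e_k+\sqrt{e_k|t_k|}\big)$:
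\begin{itemize}
\item the sets $\{\vp_k>0\}$ and $\{\bu+t_k>0\}$ differ by a length at most $\omega_k$;
\item for $r\ge r_0$, $|\vp_k-(\bu+t_k)_+|\le\min\{\omega_k,M_k\}$, and both functions vanish outside a set of length $C(|t_k|+e_k)$.
\end{itemize}
Since $\int\omega_k\,d\theta=O(\eps_k^{3/2})$, the first property gives
\begin{equation}\label{eq:vol}
|\Om_k\Delta\Om_*|=O(\eps_k),\qquad|\Om_k|-m=\eps_k\int_{\pa\Om_*}\frac wg+o(\eps_k).
\end{equation}
By the second, replacing $\vp_k$ with $(\bu+t_k)_+$ in $\int_{\Om_*^c}\vp_k^q$ costs at most $C\sqrt{M_k}\int(e_k+t_k^2)\,d\theta=o(\eps_k^2)$. Also, $u\le-t_k$ on $Z_k\setminus\Om_{\eta_k}$. Therefore
\begin{equation}\label{eq:neg}
\frac2q\Big(\int_{Z_k}u^q+\int_{\Om_*^c}\vp_k^q\Big)\le\eps_k^2\Big((2-q)\int_{\pa\Om_*}\frac{w^2}g+o(1)\Big).
\end{equation}
These estimates show that $d_k\le C(\eps_k+\delta_k)$. Consequently $\delta_k=o(\eps_k^2)$.

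\subsection{Conclusion of the proof of Theorem \ref{thm:stab}}
Along a subsequence, $t_k/\eps_k\to w$ and $\omega_k/\eps_k\to0$ on almost every ray. Near a point of $\Gamma$, we have $\Pi\sim2\kappa\La^2\dist(\cdot,\Gamma)$ from inside and $\Delta d\to\kappa$ from outside. Fatou's lemma gives
\begin{equation}\label{eq:pos}
\liminf_k\eps_k^{-2}\Big(\int_{Z_k}\Pi+2\La\int_{\Om_*^c}\vp_k\,\Delta d\Big)\ge\int_\Gamma\kappa w^2 .
\end{equation}
The left-hand side is finite, by \eqref{eq:id} and \eqref{eq:neg}. Inside $S_j$ we have $\Pi>0$, so it would be infinite if $w<0$ on a subset of $S_j$ of positive length. As $w\le0$ on $S_j$, we conclude that $w=0$ on each $S_j$. Thus $w\in\W$.

We divide \eqref{eq:id} by $\eps_k^2$ and use \eqref{eq:neg} and \eqref{eq:pos}. This gives $Q(w)\le0$. It also gives $w\neq0$: otherwise the first term would tend to 1, and the negative terms to 0.

By \eqref{eq:vol} and $|\Om_k|-m=O(\delta_k)$, we have $\int_\Gamma w=0$. The constraint $B(\vp_k)=B(u)$ and \eqref{eq:neg} give $\int u^{q-1}w=0$. Hence $\ell(w)=0$, and Proposition \ref{prop:kernel} yields $w=e\cdot\na u$ with $e\ne0$. Since $w$ vanishes on the $S_j$, we have $e\cdot\nu_j=0$ for all $j$. So we are in the strip case, and \eqref{eq:orth} gives $\int w^2=0$. This contradiction proves the inequality.

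For the sharpness, let $X$ be a smooth divergence-free field supported in a small disk of $D$ centered on $\Gamma$, with $X\cdot\nu\not\equiv0$ on $\Gamma$. Let $\Om_t$ be the image of $\Om_*$ under its flow. Then $\J(\Om_t)-\J(\Om_*)=O(t^2)$ by optimality. Since the perturbation is localized, $|\Om_t\Delta(\Om_*+z)|\ge c|t|$ for every $z$ and small $t$.\qed

\end{document}
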